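\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\hdim}{\dim_{\mathrm H}}
\DeclareMathOperator{\Kl}{Kl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A Duffin--Schaeffer law for Dirichlet non-improvable numbers]{A Duffin--Schaeffer law for the Hausdorff measure of sets of Dirichlet non-improvable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

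\begin{abstract}
Given a positive non-increasing function $\psi$, let $D(\psi)$ be the set of real $x$ for which the inequalities $|qx-p|<\psi(t)$, $|q|<t$ can be solved non-trivially in integers whenever $t$ is large. We determine the Hausdorff $f$-measure of the complement $D(\psi)^c$ for every such $\psi$ and every dimension function $f$: it is zero or full according as an explicit series converges or diverges. The laws of Hussain, Kleinbock, Wadleigh \& Wang and of Bos, Hussain \& Simmons rest on the monotonicity of $t\psi(t)$, and we show that they fail without it. Our result follows from a Duffin--Schaeffer theorem for products of consecutive partial quotients. The main new tool is a mean square estimate for Kloosterman sums over an arbitrary set of moduli.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The classical theorems of metric Diophantine approximation, due to Khintchine and Jarn\'ik, concern monotonic approximating functions. Once monotonicity is dropped, the arithmetic of the denominators begins to matter, and one is led to the Duffin--Schaeffer conjecture, proved by Koukoulopoulos \& Maynard \cite{KM}. This paper takes the corresponding step for improvements to Dirichlet's theorem.

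We use the following notation. The relation $A\ll B$ means $A=O(B)$, and $A\asymp B$ means $A\ll B\ll A$. Implied constants may depend on $\eps$, an arbitrarily small positive number. We write $\lambda$ for Lebesgue measure, $|I|$ for the length of an interval, $\varphi$ for Euler's function and $\tau$ for the divisor function, and we put $e(y)=e^{2\pi iy}$. A bar over an integer denotes its inverse to the relevant modulus. The letter $\ell$ always stands for a prime, and `i.m.' abbreviates `infinitely many'.

\subsection{Improving Dirichlet's theorem}

\begin{thm}[Dirichlet]
For every real $x$ and every $t>1$, some pair $(p,q)\in\Z^2$ satisfies $1\le q<t$ and $|qx-p|\le 1/t$.
\end{thm}

Let $\psi:[t_0,\infty)\to(0,\infty)$ be non-increasing, and let $D(\psi)$ be the set of $x\in\R$ such that
\[
|qx-p|<\psi(t),\qquad |q|<t
\]
has a solution $(p,q)\in\Z^2\smallsetminus\{0\}$ for every large $t$. The elements of $D(\psi)^c$ are the \emph{$\psi$-Dirichlet non-improvable} numbers. Their study goes back to Davenport \& Schmidt \cite{DS}. The size of $D(\psi)^c$ is governed by the function
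\begin{equation}\label{Psi}
\Psi(q):=\frac1{1-q\psi(q)}\quad\text{if } q\psi(q)<1,\qquad \Psi(q):=\infty\quad\text{otherwise}.
\end{equation}
(The auxiliary function in the papers cited next is $\Psi-1$; this does not affect the results quoted.)

A \emph{dimension function} is a continuous non-decreasing function $f:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$, and $\HH^f$ is the associated Hausdorff measure. Following \cite{HKWW}, we call $f$ \emph{essentially sub-linear} if $\limsup_{r\to0}f(Br)/f(r)<B$ for some $B>1$. The following laws are known.

\begin{thm}\label{known}
Suppose that $t\psi(t)$ is non-decreasing and less than $1$.
\begin{itemize}
\item[(i)] {\rm(Kleinbock \& Wadleigh \cite{KW})} The set $D(\psi)^c$ has zero or full Lebesgue measure according as $\sum_q\frac{\log\Psi(q)}{q\Psi(q)}$ converges or diverges.
\item[(ii)] {\rm(Hussain, Kleinbock, Wadleigh \& Wang \cite{HKWW})} If $f$ is essentially sub-linear, then $\HH^f(D(\psi)^c)$ is $0$ or $\infty$ according as $\sum_q qf\big(\frac1{q^2\Psi(q)}\big)$ converges or diverges.
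\item[(iii)] {\rm(Bos, Hussain \& Simmons \cite{BHS})} If $f(r)/r$ is non-increasing up to a constant factor and tends to infinity as $r\to0$, then the same dichotomy holds with the series
\[
\sum_{k}\ \sum_{j<\log_2\Psi(2^k)}2^{2k+j}f\Big(\frac{2^{-2k-j}}{\Psi(2^{k+j})}\Big).
\]
\end{itemize}
\end{thm}

Str\"ombergsson \& Yu \cite{SY}, building on \cite{KSY}, have extended (i) to all dimensions, with monotonicity weakened to $\Psi(t')\gg\Psi(t)$ for $t\le t'\le2t$. For Hausdorff measures in the inhomogeneous problem, see \cite{KK}.

Our main result makes no assumption on $t\psi(t)$ or on $f$. To state it, put
\[
f_*(r):=\inf_{t\ge1}tf(r/t).
\]
Thus $f_*=f$ whenever $f(r)/r$ is non-increasing. For $\Psi:\N\to[1,\infty]$ define
\begin{equation}\label{series}
\Sigma_f(\Psi):=\sum_{q}\varphi(q)\sum_{1\le a\le\min(q,\Psi(q))}\frac1{a^2}\,f_*\Big(\frac a{q^2\Psi(q)}\Big),
\end{equation}
where the terms with $\Psi(q)=\infty$ are zero.

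\begin{thm}\label{main}
Let $\psi$ be any positive non-increasing function, let $\Psi$ be given by \eqref{Psi}, and let $f$ be any dimension function. Then, for every interval $I\subset[0,1]$,
\[
\HH^f\big(D(\psi)^c\cap I\big)=\begin{cases}0&\text{if }\ \Sigma_f(\Psi)<\infty;\\[1ex] \HH^f(I)&\text{if }\ \Sigma_f(\Psi)=\infty.\end{cases}
\]
\end{thm}

Even the monotonicity of $\psi$ is only a normalisation; see \S\ref{arb}.

If $f$ is essentially sub-linear, there is $\alpha<1$ such that $f(ar)\ll a^\alpha f(r)$ whenever $a\ge1$ and $ar\le1$. Then $f_*\asymp f$ on $[0,1]$, $f(r)/r\to\infty$ as $r\to0$, and the inner sum in \eqref{series} is comparable to its first term. This gives the following.

\begin{cor}\label{esl}
Let $\psi$ be positive and non-increasing. If $f$ is essentially sub-linear, then $\HH^f(D(\psi)^c)$ is $0$ or $\infty$ according as $\sum_q\varphi(q)f\big(\frac1{q^2\Psi(q)}\big)$ converges or diverges. In particular,
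\[
\hdim D(\psi)^c=\inf\Big\{s>0:\ \sum_q q\,\big(q^2\Psi(q)\big)^{-s}<\infty\Big\}.
\]
\end{cor}

The statements about $D(\psi)^c$ in \cite[Theorems 1.4 and 1.6]{HKWW} and \cite[Theorem 1.5]{BHS} do not list the monotonicity of $t\psi(t)$, but they are deduced from theorems which assume it. The hypothesis cannot be omitted.

\begin{exa}
Choose integers $n_2<n_3<\cdots$ with $\varphi(n_j)\le2^{-j}n_j$. Let $\Psi(q)=2q$ if $q$ is one of the $n_j$, and $\Psi(q)=2q^7$ otherwise. Define $\psi(q)$ by \eqref{Psi}, and put $\psi(t)=\psi(\lceil t\rceil)$. Since $1/(q+1)\le\psi(q)<1/q$, the function $\psi$ is non-increasing and $t\psi(t)<1$. Corollary \ref{esl} gives
\[
\hdim D(\psi)^c=1/3\qquad\text{and}\qquad\HH^{1/3}\big(D(\psi)^c\big)=0.
\]
However, the series in Theorem \ref{known}(ii) diverges for $f(r)=r^{1/3}$. The dimension formula of \cite{HKWW} would give $2/3$, and the series in Theorem \ref{known}(iii), which sees only powers of $2$, would give $2/9$.
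\end{exa}

\subsection{Products of consecutive partial quotients}

Let $a_n(x)$ and $p_n(x)/q_n(x)$ be the partial quotients and the convergents of an irrational $x$, and put
\[
G(\Psi):=\big\{x\in[0,1]\smallsetminus\Q:\ a_n(x)a_{n+1}(x)>\Psi(q_n(x))\ \text{ for i.m. }n\big\}.
\]
By an observation of Kleinbock \& Wadleigh, recalled in \S\ref{cf},
\begin{equation}\label{incl}
G(\Psi)\subset D(\psi)^c\cap[0,1]\subset G(\Psi/6)
\end{equation}
when $\psi$ and $\Psi$ are related by \eqref{Psi}. Theorem \ref{main} is therefore a consequence of the next result.

\begin{thm}\label{thmG}
Let $\Psi:\N\to[1,\infty]$ be an arbitrary function, let $c>0$, and let $f$ be any dimension function. Then, for every interval $I\subset[0,1]$,
\[
\HH^f\big(G(c\Psi)\cap I\big)=\begin{cases}0&\text{if }\ \Sigma_f(\Psi)<\infty;\\[1ex] \HH^f(I)&\text{if }\ \Sigma_f(\Psi)=\infty.\end{cases}
\]
\end{thm}

The difficulty lies in the divergence case. If the terms with $a=1$ in \eqref{series} already diverge, as they do for essentially sub-linear $f$, then one large partial quotient is enough, and one can combine \cite{KM} with the Mass Transference Principle of Beresnevich \& Velani \cite{BV}. In general, the interval that $G(\Psi)$ attaches to a fraction $p/q$ has a length which depends on the inverse $\bar p$ modulo $q$, and the divergence may be due entirely to the rare fractions for which $\bar p/q$ is close to an integer. We have to show that these fractions do not cluster. Their denominators lie in an arbitrary set, and no logarithmic factor may be lost. This is the purpose of Theorem \ref{ms} on Kloosterman sums.

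The paper is organised as follows. Auxiliary results are collected in \S\ref{S2}, and Theorem \ref{ms} is proved in \S\ref{S3}. The divergence and convergence cases of Theorem \ref{thmG} occupy \S\ref{S4} and \S\ref{S5}. We end with some comments and questions.

\section{Preliminaries and auxiliary results}\label{S2}

\subsection{Hausdorff measures}\label{HM}

For $E\subset\R$ one defines $\HH^f(E)=\lim_{\rho\to0}\inf\sum_if(|J_i|)$, where the infimum is over countable covers of $E$ by open intervals $J_i$ of length at most $\rho$.

Call a dimension function $f$ \emph{regular} if $f(r)/r$ is non-increasing. For any $f$, the function $f_*$ is non-decreasing, $f_*\le f$, and $f_*(r)/r=\inf_{0<\rho\le r}f(\rho)/\rho$. So $f_*$ is either identically zero or a regular dimension function. An interval of length $r$ can be cut into at most $2t$ intervals of length at most $r/t$, for any $t\ge1$. Hence
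\begin{equation}\label{star}
\HH^{f_*}\le\HH^f\le2\HH^{f_*},\qquad\text{and also}\qquad \HH^f(I)\le|I|\lim_{r\to0}\frac{f_*(r)}r
\end{equation}
for every non-degenerate interval $I$. In particular, Theorem \ref{thmG} is trivial if $f_*=0$.

For lower bounds we use the following form of mass transference. It is close to the criteria of Hussain \& Simmons \cite{HS}, Eriksson-Bique \cite{EB} and He \cite{He}.

\begin{lem}\label{mtp}
Let $f$ be regular. For each $N$ let $\nu_N$ be a measure on a finite set $\X_N\subset[0,1]$. To each $x\in\X_N$ attach a non-degenerate closed interval $B(x)\subset[0,1]$ containing $x$, with $\max_{x\in\X_N}|B(x)|\to0$ as $N\to\infty$. Assume that:
\begin{itemize}
\item[(A)] $\nu_N(K)\to|K|$ for every interval $K\subset[0,1]$;
\item[(B)] for each $\eps>0$ there is $C$ such that, for every large $N$, some $\X_N'\subset\X_N$ satisfies $\nu_N(\X_N\smallsetminus\X_N')\le\eps$ and
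\[
\nu_N\{x\in\X_N':B(x)\subset K\}\le Cf(|K|)\quad\text{for all bounded intervals }K.
\]
\end{itemize}
Then $\Lambda:=\limsup_N\bigcup_{x\in\X_N}B(x)$ satisfies $\HH^f(\Lambda\cap I)\ge|I|\lim_{r\to0}f(r)/r$ for every non-degenerate interval $I\subset[0,1]$.
\end{lem}

\begin{proof}
We may take $I$ closed. Let $J_i\subset(-1,2)$ be open intervals covering $\Lambda\cap I$, with $\sum f(|J_i|)<\infty$, and let $U$ be their union. Call a closed interval $I'\subset I$ \emph{free} if $\lambda(I'\smallsetminus U)>0$. We claim that, for every large $N$, a free interval $I'$ contains a free interval $B(x)$ with $x\in\X_N$.

Put $4\eps=\lambda(I'\smallsetminus U)$, take $C$ from (B), and choose $n$ with $C\sum_{i>n}f(|J_i|)\le\eps$. The set $I'\smallsetminus(J_1\cup\dots\cup J_n)$ is a finite union of intervals of total length at least $4\eps$. Let $\mathcal Y$ consist of those $x\in\X_N'$ for which $B(x)$ lies in this set. By (A), $\nu_N(\mathcal Y)\ge2\eps$ for large $N$. Suppose that no $B(x)$ with $x\in\mathcal Y$ is free. Then each connected component $K$ of $\bigcup_{i>n}J_i\cup\bigcup_{x\in\mathcal Y}B(x)$ is covered, up to a null set, by the intervals $J_i\subset K$ with $i>n$. Since $f(|J_i|)\ge|J_i|f(|K|)/|K|$ for these intervals, we obtain
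\[
\nu_N(\mathcal Y)\le C\sum_Kf(|K|)\le C\sum_{i>n}f(|J_i|)\le\eps.
\]
This contradiction proves the claim.

If $I$ were free, the claim would produce nested free intervals shrinking to a point of $\Lambda\cap I\subset U$. This is impossible because $U$ is open. Hence $\sum|J_i|\ge|I|$. If all the $J_i$ have length at most $\rho$, it follows that $\sum f(|J_i|)\ge|I|f(\rho)/\rho$.
\end{proof}

\subsection{Continued fractions}\label{cf}

For irrational $x$ put $\theta_n=q_{n-1}|q_nx-p_n|$. The standard identities (see \cite[Chapter X]{HW}) give $q_n|q_{n-1}x-p_{n-1}|=1-\theta_n$ and $1/\theta_n=1+[a_{n+1};a_{n+2},\dots]\,q_n/q_{n-1}$. Therefore
\begin{equation}\label{theta}
a_na_{n+1}<1/\theta_n\le5a_na_{n+1}.
\end{equation}
Rational numbers belong to $D(\psi)$. By \cite[Lemma 2.1]{KW}, an irrational $x$ lies in $D(\psi)^c$ if and only if $|q_{n-1}x-p_{n-1}|\ge\psi(q_n)$ for i.m.\ $n$. This inequality is equivalent to $1/\theta_n\ge\Psi(q_n)$, and \eqref{incl} follows.

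We also recall the following fact \cite[Theorem 172]{HW}. If $pq'-p'q=1$ and $1\le q'<q$, then $p'/q'$ and $p/q$ are consecutive convergents of every irrational number in
\begin{equation}\label{cyl}
\Big[\frac pq-\frac1{q(q+q')},\ \frac pq\Big].
\end{equation}

\subsection{Pairs of reduced fractions}

We shall use the standard estimate \cite[Theorem 14.2]{Ko}: if $\phi$ is multiplicative and $0\le\phi\le\tau^A$, then
\begin{equation}\label{mult}
\sum_{n\le Y}\phi(n)\ll_AY\exp\Big(\sum_{\ell\le Y}\frac{\phi(\ell)-1}\ell\Big)\qquad(Y\ge1).
\end{equation}

Whenever two denominators $q,q_1$ are given, we write $g=\gcd(q,q_1)$, $q=gu$ and $q_1=gu_1$. For $h\in\Z$, let $\A(h)$ be the set of $(p,p_1)\in\Z^2$, taken modulo translation by the vector $(q,q_1)$, such that
\[
\gcd(p,q)=\gcd(p_1,q_1)=1,\qquad pq_1-p_1q=h.
\]
This set is empty unless $h=gh'$ with $\gcd(h',uu_1)=1$. Its elements have the form $(p^0+ju,\,p_1^0+ju_1)$ with $j$ running modulo $g$, so $\#\A(h)\le g$.

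\begin{pro}\label{km}
Let $v_q\ge0$ be finitely supported, with $\sum_q\varphi(q)v_q\le1$. Let $\mathcal N(y)$ be the number of reduced fractions $p/q$ with $|y-p/q|<v_q$. Then $\int_0^1\mathcal N^2\ll1$, with an absolute constant.
\end{pro}

\begin{proof}
If $v_q\le1/(2q)$ for all $q$, this is the second moment bound of Koukoulopoulos \& Maynard \cite{KM}. It follows in this form from \cite[Theorem 2]{ABH}, after enlarging the support so that $\sum\varphi(q)v_q=1$.

By the triangle inequality it remains to treat the case where $v_q>1/(2q)$ on the support. Here we follow Pollington \& Vaughan \cite{PV}. The integral is the sum, over $q,q_1,h$ and $(p,p_1)\in\A(h)$, of the length of the overlap of the intervals about $p/q$ and $p_1/q_1$. The terms with $h=0$ contribute at most $2$. Every other overlap has length at most $2\min(v_q,v_{q_1})$, and is empty unless $|h'|\le Y:=2guu_1\max(v_q,v_{q_1})$. Each prime $\ell\mid g$ excludes at least one class of $j$ modulo $\ell$, and it excludes two if $\ell\nmid uu_1h'$. Thus
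\[
\#\A(gh')\le g\,\frac{\varphi(q)\varphi(q_1)}{qq_1}\cdot\frac{uu_1}{\varphi(uu_1)}\cdot\frac{|h'|}{\varphi(|h'|)}.
\]
Since $Y>\max(u,u_1)$, estimate \eqref{mult} shows that the sum of the last factor over $0<|h'|\le Y$ coprime to $uu_1$ is $\ll Y\varphi(uu_1)/(uu_1)$. So the pair $q,q_1$ contributes $\ll\varphi(q)v_q\,\varphi(q_1)v_{q_1}$, as required.
\end{proof}

Fix an even Schwartz function $W\ge0$ such that $W\ge1$ on $[-1,1]$ and $\widehat W$ is supported in $[-1,1]$.

\begin{cor}\label{triv}
Let $S\subset\N$ be finite and let $X=\sum_{q\in S}\varphi(q)$. Let $x$ run over the reduced fractions in $[0,1)$ with denominator in $S$. If $|b_x|\le1$ and $M\ge1$, then
\[
\sum_{|m|\le M}\Big|\sum_xb_xe(mx)\Big|^2\ll(M+X)X.
\]
\end{cor}

\begin{proof}
We may assume that $M\ge X\ge1$. Insert the weight $W(m/M)$ and apply Poisson summation. The left side is then at most $O(M)$ times the number of triples $(x,x_1,n)$, $n\in\Z$, with $|x-x_1-n|\le1/X$. This number is $O(X)$, by Proposition \ref{km} with $v_q=1/X$ for $q\in S$.
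\end{proof}

\section{Kloosterman sums over an arbitrary set of moduli}\label{S3}

Write $\Kl(m,k;q)=\sum^*_{p\bmod q}e\big((mp+k\bar p)/q\big)$, where the star restricts the sum to units. For $M\le X$, Corollary \ref{triv} bounds the sum in the next theorem by $O(X^2)$, and nothing better holds when $k=0$. We need to save a power of $X/M$ when $k\ne0$, however slowly $X/M$ grows.

\begin{thm}\label{ms}
There is an absolute constant $\delta\in(0,1/10)$ with the following property. Let $S\subset\N$ be finite, let $X=\sum_{q\in S}\varphi(q)$, and let $|c_q|\le1$. Then, for all $M\ge1$ and all integers $k\ne0$,
\[
\sum_{|m|\le M}\Big|\sum_{q\in S}c_q\Kl(m,k;q)\Big|^2\ll|k|\,\big(MX+M^\delta X^{2-\delta}\big).
\]
\end{thm}

\subsection{Three lemmas}

The first lemma is Kloosterman's classical fourth moment argument, which is unaffected by a character twist.

\begin{lem}\label{kl}
For every Dirichlet character $\chi$ modulo $n$ and all integers $m,k$,
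\[
K(m,k):=\sideset{}{^*}\sum_{a\bmod n}\chi(a)\,e\Big(\frac{ma+k\bar a}n\Big)\ll\gcd(k,n)^{1/4}n^{3/4+\eps}.
\]
\end{lem}

\begin{proof}
We have $|K(mt,k\bar t)|=|K(m,k)|$ for every unit $t$. Summing $|K|^4$ over all pairs of residues gives $\varphi\big(n/\gcd(k,n)\big)|K(m,k)|^4\le n^2R$, where $R$ counts the solutions of $a_1+a_2\equiv a_3+a_4$ and $\bar a_1+\bar a_2\equiv\bar a_3+\bar a_4$ modulo $n$. These congruences imply that
\[
(a_1+a_2)(a_1-a_3)(a_2-a_3)\equiv0\pmod n.
\]
The three factors are then divisible by $d_1,d_2,d_3$ respectively, for some factorisation $n=d_1d_2d_3$, and their residues determine the solution up to two choices. Hence $R\ll n^{2+\eps}$.
\end{proof}

Fix $q,q_1$. For $(p,p_1)\in\A(h)$ put $z=\bar p/q-\bar p_1/q_1\in\Q/\Z$, and let
\[
V_k(h)=\sum_{(p,p_1)\in\A(h)}e(kz).
\]

\begin{lem}\label{rec}
Let $h\ne0$ and $k\ne0$. Then $hz\equiv q_1/q+q/q_1\pmod1$ on $\A(h)$, and
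\begin{equation}\label{V}
V_k(h)=e\Big(\frac kh\Big(\frac{q_1}q+\frac q{q_1}\Big)\Big)\sum_{d\mid g}\mu(d)\sideset{}{^*}\sum_{\substack{a\bmod h\\ aq/d\,\equiv\, q_1/d\ (\mathrm{mod}\ h)}}e\Big(-\frac{k(a+\bar a)}h\Big).
\end{equation}
Moreover, if $b\neq 0$ is coprime to $qq_1$, then for all $H>0$
\begin{equation}\label{gcd}
\sum_{0<|h|\le H}|V_{kb}(h)|\ll|k|^{1/4}Hg^{-1/6}.
\end{equation}
\end{lem}

\begin{proof}
Choose integers with $pq'-p'q=p_1q_1'-p_1'q_1=1$. There are integers $a,a_1$ such that
\[
(p_1,q_1)=a(p,q)+h(p',q'),\qquad(p,q)=a_1(p_1,q_1)-h(p_1',q_1').
\]
These relations give $aa_1\equiv1\pmod h$, and their second coordinates give
\[
z\equiv\frac{q'}q-\frac{q_1'}{q_1}=\frac1h\Big(\frac{q_1}q+\frac q{q_1}\Big)-\frac{a+a_1}h.
\]
The map $(p,p_1)\mapsto a$ is a bijection from $\A(h)$ to the set of units $a$ modulo $h$ for which $q'=(q_1-aq)/h$ is an integer coprime to $q$. Indeed, such a class determines $q'$, and hence $p$, modulo $q$; and the vector $a(p,q)+h(p',q')$ is primitive. Detecting the condition $\gcd(q,q')=1$ by M\"obius inversion yields \eqref{V}.

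For \eqref{gcd}, write $h=gh'$, and let $t$ be the largest divisor of $h'$ composed of primes dividing $g$. The congruence in \eqref{V} reads $au\equiv u_1\pmod{dh'}$, and it confines $a$ to at most one class modulo $dh'$. In particular $a$ is fixed modulo $h'/t$, which is coprime to $gt$. By the Chinese remainder theorem, the inner sum reduces to a Kloosterman sum modulo $gt$, restricted to one class modulo $dt$. We detect this class with characters and apply Lemma \ref{kl}, obtaining $V_{kb}(h)\ll\tau(g)|k|^{1/4}(gt)^{4/5}$. Finally,
\[
\sum_{0<|h'|\le H/g}t^{4/5}\le\frac{2H}g\prod_{\ell\mid g}(1-\ell^{-1/5})^{-1}\ll Hg^{\eps-1}.\qedhere
\]
\end{proof}

The third lemma uses Karatsuba's method for short Kloosterman sums \cite{Ka}, together with a bound of Heath-Brown \cite[p.~368]{HB} (see also \cite[Lemma 3.1]{Sh}). The latter states that, for $1\le Y\le n$,
\begin{equation}\label{hb}
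\#\{1\le y_i\le Y:\ \bar y_1+\bar y_2\equiv\bar y_3+\bar y_4\ (\mathrm{mod}\ n)\}\ll n^\eps\big(Y^{7/2}n^{-1/2}+Y^2\big),
\end{equation}
the $y_i$ being coprime to $n$. The count is a fourth moment of an exponential sum, so allowing $1\le|y_i|\le Y$ multiplies it by at most $16$.

For the rest of this section, $\eta=10^{-3}$.

\begin{lem}\label{bil}
Let $n=qq_1$ be sufficiently large, and suppose that
\[
1\le g|k|\le n^\eta,\qquad n^{0.27}\le H\le n^{0.6},\qquad(\log n)^{1/\eta}\le P\le n^\eta.
\]
Then, for any set $\mathcal L$ of primes in $(P,2P]$ not dividing $n$,
\[
Z:=\sum_{0<|h|\le H}\ \sum_{(p,p_1)\in\A(h)}\Big|\sum_{\ell\in\mathcal L}e(k\bar\ell z)\Big|\le2HP^{0.99},
\]
where $\bar\ell$ is the inverse of $\ell$ modulo $n$.
\end{lem}

\begin{proof}
The outer sums run over a multiset $\mathcal Z$ of at most $2H$ values of $z$. Let $\mathcal J$ be the number of quadruples in $\mathcal Z$ with $k(z_1+z_2-z_3-z_4)\equiv0\pmod 1$. The denominator of $gz$ divides $uu_1$, which is coprime to $h'=h/g$. So Lemma \ref{rec} gives
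\[
gz\equiv\overline{h'}\,\frac{u^2+u_1^2}{uu_1}\pmod1.
\]
As $\gcd(u^2+u_1^2,uu_1)=1$, each quadruple yields a solution of the congruence in \eqref{hb} to the modulus $uu_1/\gcd(k,uu_1)\ge n^{1-2\eta}$. Each value of $h'$ occurs at most $g$ times. Therefore
\[
\mathcal J\ll g^4n^\eta\big(H^{7/2}n^{-1/2+\eta}+H^2\big)\ll H^4n^{-0.535}.
\]

Let $r$ be the largest integer with $(2P)^{2r}\le n$. Since $\max(2,r)\le\log n\le P^\eta$, we have $P^r\ge n^{1/(2+2\eta)-\eta}\ge n^{0.4985}$ and $r!\le P^{\eta r}\le n^{0.0005}$. Let $\rho(t)$ be the number of tuples in $\mathcal L^r$ with $\bar\ell_1+\dots+\bar\ell_r\equiv t\pmod n$. If two tuples give the same $t$, then clearing denominators produces a multiple of $n$ of absolute value less than $r(2P)^{2r-1}\le n$. The two sums of reciprocals are therefore equal in $\Q$. All the primes exceed $r$, so the tuples agree up to order. Thus $\rho(t)\le r!$, and also $\sum_t\rho(t)\le P^r$.

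By H\"older's inequality, used twice, there are unimodular numbers $\xi_z$ such that
\[
Z^r\le(2H)^{r-1}\sum_{t\bmod n}\rho(t)\Big|\sum_{z\in\mathcal Z}\xi_ze(ktz)\Big|\le(2H)^{r-1}P^{3r/4}\,(r!\,n\mathcal J)^{1/4}.
\]
Hence $(Z/2HP)^{4r}\le r!\,P^{-r}n\mathcal JH^{-4}\ll n^{-0.033}$. For large $n$ this is at most $n^{-0.02}\le P^{-0.04r}$.
\end{proof}

\subsection{Proof of Theorem \ref{ms}: reductions}

For $T\subset S$, let $E(T)$ denote the sum in the theorem with $T$ in place of $S$. Put $L=X/M$. By Corollary \ref{triv} we may assume that $L$, and hence $X$, is large. It suffices to prove that
\begin{equation}\label{goal}
E(S)\ll|k|X^2L^{-1/4000}\qquad\text{when }L\le X^\eta.
\end{equation}
Indeed, $E(S)$ is non-decreasing in $M$, so the theorem then follows with $\delta=\eta/4000$. By Corollary \ref{triv} again, we may assume that $|k|\le L^{1/10}$.

Let $Q_0=(MX)^{1/4}$, and split $S$ into
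\[
S_0=S\cap[1,Q_0],\qquad S_1=S\cap(Q_0,X^{0.69}],\qquad S_2=S\cap(X^{0.69},\infty).
\]
Corollary \ref{triv} gives $E(S_0)\ll Q_0^4=X^2/L$. For the other two parts we use Poisson summation. For $T\subset S$, $M'\ge1$ and $k'\in\Z$ it gives
\begin{multline}\label{poisson}
\sum_mW\Big(\frac m{M'}\Big)\Big|\sum_{q\in T}c_q\Kl(m,k';q)\Big|^2\\
=O(M'X)+M'\sum_{q,q_1\in T}c_q\overline{c_{q_1}}\sum_{h\ne0}\widehat W\Big(\frac{M'h}{qq_1}\Big)V_{k'}(h),
\end{multline}
where the first term comes from $h=0$.

\subsection{The moduli in $S_1$}

Here the cancellation comes from the sum over $q$ and $q_1$. Apply \eqref{poisson} with $M'=M$ and $k'=k$, and split $S_1$ into the blocks $S_Q=S_1\cap(Q,2Q]$, where $Q=2^iQ_0$. Let $\Delta(Q,Q_1)$ be the part of the last term of \eqref{poisson} with $q\in S_Q$ and $q_1\in S_{Q_1}$. Only $|h|\le H:=4QQ_1/M$ contribute. Since $Q,Q_1\ge\sqrt M$, we have
\[
\max(Q/Q_1,\,Q_1/Q)\le H,\qquad\max(Q,Q_1)^2\le XH^2,\qquad L^{1/2}\le H\le4X^{0.381}.
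\]

Insert \eqref{V}. We first separate the variables in the weight
\[
\widehat W\Big(\frac{Mh}{qq_1}\Big)\,e\Big(\frac kh\Big(\frac{q_1}q+\frac q{q_1}\Big)\Big).
\]
The first factor is a bounded function of $\log(qq_1)$ with bounded derivative. The second is a bounded function of $\log(q/q_1)$ with derivative $O(|k|H/|h|)$. Both variables range over intervals of bounded length. Multiply by smooth cut-offs and use Fourier inversion, together with the inequality $\|\widehat\phi\|_1^2\ll\|\phi\|_2\|\phi'\|_2$. This expresses the weight as an integral of $q^{i\xi}q_1^{i\xi_1}$ against a complex measure of total variation $O\big((|k|H/|h|)^{1/2}\big)$.

Fix $h,d,\xi,\xi_1$. Let $\alpha(y)$ be the sum of $c_qq^{i\xi}$ over the $q\in S_Q$ with $d\mid q$ and $q/d\equiv y\pmod h$. Define $\alpha_1$ in the same way from $\overline{c_{q_1}}q_1^{i\xi_1}$ and $S_{Q_1}$. The sum over $q,q_1$ becomes
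\[
\sideset{}{^*}\sum_{a\bmod h}e\Big(-\frac{k(a+\bar a)}h\Big)\sum_{y\bmod h}\alpha(y)\alpha_1(ay).
\]
The abelian group $(\Z/h\Z)^\times$ acts unitarily on functions on $\Z/h\Z$, and this action splits into characters. By Lemma \ref{kl}, the last expression is therefore $\ll|k|^{1/4}|h|^{3/4+\eps}\|\alpha\|_2\|\alpha_1\|_2$. Also, $\|\alpha\|_2^2$ is at most the number of $q,\tilde q\in S_Q$ with $d\mid\gcd(q,\tilde q)$ and $h\mid q-\tilde q$. The Cauchy--Schwarz inequality in $h$ and $d$ now gives
\begin{equation}\label{Delta}
\Delta(Q,Q_1)\ll|k|\,MH^{3/4+\eps}\,(N_QN_{Q_1})^{1/2},
\end{equation}
where
\[
N_Q=H\sum_{q\in S_Q}\tau(q)+\sum_{\substack{q,\tilde q\in S_Q\\q\ne\tilde q}}A(q,\tilde q),\qquad A(q,\tilde q)=\tau\big(\gcd(q,\tilde q)\big)\,\tau_H(q-\tilde q),
\]
and $\tau_H(j)$ is the number of positive divisors of $j$ not exceeding $H$.

The first term of $N_Q$ is $\ll HX^{1+\eps}/Q$. For the second, put $w=\varphi(q)\varphi(\tilde q)/(q\tilde q)$, and note that the sum of $w$ over $S_Q\times S_Q$ is at most $(X/Q)^2$. On average over all pairs of distinct $q,\tilde q\le2Q$, every fixed power of $1/w$ or of $\tau(\gcd(q,\tilde q))$ is bounded. The average of $\tau_H(q-\tilde q)^r$ is
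\[
\ll\sum_{h_1,\dots,h_r\le H}\frac1{\operatorname{lcm}(h_1,\dots,h_r)}\ll_r(\log H)^{O_r(1)}.
\]
So H\"older's inequality gives, for each fixed integer $r\ge2$,
\[
\sum A\le\Big(\sum w\Big)^{1-1/r}\Big(\sum A^rw^{1-r}\Big)^{1/r}\ll_r\Big(\frac XQ\Big)^{2-2/r}(Q^2H)^{1/r}\le\Big(\frac XQ\Big)^2H^{5/r}.
\]
Hence $N_Q\ll(X/Q)^2(H^\eps+HX^{-0.31+\eps})$, and likewise for $Q_1$. Since $H^{3/4}\ll X^{0.286}$, estimate \eqref{Delta} becomes
\[
\Delta(Q,Q_1)\ll|k|X^2\big(H^{-1/5}+X^{-0.02}\big).
\]
Summing over $Q$ and $Q_1$, we conclude that $E(S_1)\ll|k|X^2L^{-1/10}$.

\subsection{The moduli in $S_2$}

Here we find cancellation for each pair $q,q_1$ separately. We have $\sum_{q\in S_2}q\ll X\log\log X$, and $n=qq_1$ lies in $[X^{1.38},X^{2.1}]$. In particular,
\begin{equation}\label{range}
n^{0.27}\le n/Y\le n^{0.6}\qquad\text{whenever }X^{1-\eta}\le Y\le X^{1+\eta}.
\end{equation}
We shall apply \eqref{poisson} with $k'=kb$, where $b$ is coprime to all $q\in T$. By \eqref{gcd}, the pairs with $g>X^{\eta/2}$ then contribute
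\[
\ll X^{\eta/40-\eta/12}\Big(\sum_{q\in S_2}q\Big)^2\ll X^2L^{-1/20},
\]
which is acceptable. The remaining pairs satisfy $g|k|\le n^\eta$. Put $P_1=(3\log X)^{1/\eta}$.

\medskip
\noindent\emph{Case 1: $L\ge P_1^2$.} We introduce an auxiliary prime by positivity, in the spirit of the amplification method of Duke, Friedlander \& Iwaniec \cite{DFI}. Let $P=L^{1/2}$ and $M'=2PM=2X/P$. For each prime $\ell\in(P,2P]$, let $T_\ell$ be the set of $q\in S_2$ not divisible by $\ell$. Each $q\in S_2$ has $O(\log X)$ prime factors, so by Corollary \ref{triv} the average of $E(S_2\smallsetminus T_\ell)$ over $\ell$ is $\ll X^2(\log X)(\log P)/P$.

For $q\in T_\ell$ we have $\Kl(m,k;q)=\Kl(\ell m,k\bar\ell;q)$. Thus $E(T_\ell)$ is at most the left side of \eqref{poisson} with $T=T_\ell$ and $k'=k\bar\ell$. Average that identity over $\ell$. By \eqref{range}, Lemma \ref{bil} applies with $H=n/M'$, and it shows that each remaining pair $q,q_1$ contributes $\ll qq_1P^{-0.01}\log P$ to the average. As $P\ge P_1$, we obtain
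\[
E(S_2)\ll X^2P^{-0.005}=X^2L^{-1/400}.
\]

\medskip
\noindent\emph{Case 2: $L<P_1^2$.} Now a logarithmic saving suffices. Apply \eqref{poisson} with $M'=M$ and $k'=k$. Fix one of the remaining pairs and put $H=n/M$. We claim that
\begin{equation}\label{logs}
\sum_{h\ne0}\widehat W(h/H)V_k(h)\ll H\,\frac{\log\log X}{\log X}.
\end{equation}
Given this, these pairs contribute $\ll X^2(\log X)^{-1/2}\ll X^2L^{-1/4000}$, and \eqref{goal} follows.

To prove the claim we use Ramar\'e's identity, as in \cite{MR}. Let $\mathcal P$ be the set of primes in $(P_1,X^\eta]$ not dividing $n$, and let $\varpi(h)$ be the number of primes in $\mathcal P$ dividing $h$. The quantity
\[
\sum_{\ell\in\mathcal P,\ \ell\mid h}\frac1{\varpi(h/\ell)+1}
\]
lies in $[0,1]$. It equals $1$ unless $\varpi(h)=0$ or $\ell^2\mid h$ for some $\ell\in\mathcal P$. The primes above $P_1$ which divide $n$ have bounded reciprocal sum, so by \eqref{mult} the number of exceptional multiples $h$ of $g$ with $0<|h|\le H$ is $\ll(H/g)\log P_1/\log X$. Since $|V_k(h)|\le g$, their contribution to \eqref{logs} is acceptable.

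For $\ell\nmid n$, multiplication by $\ell$ is a bijection from $\A(h)$ to $\A(\ell h)$. It is clearly injective. It is surjective because an element of $\A(\ell h)$ has a representative with $\ell\mid p$, and then $\ell\mid p_1$. It remains, therefore, to bound
\[
\sum_{h\ne0}\frac1{\varpi(h)+1}\sum_{(p,p_1)\in\A(h)}\ \sum_{\ell\in\mathcal P}\widehat W(\ell h/H)\,e(k\bar\ell z).
\]
Split $\mathcal P$ into ranges $(P,2P]$ with $P=2^iP_1\le X^\eta$. In such a range only $|h|\le H/P$ contribute, and the derivative of $y\mapsto\widehat W(yh/H)$ is $O(1/P)$. By partial summation and Lemma \ref{bil}, with $H/P$ in place of $H$, the range contributes $O(HP^{-0.01})$. The sum over $P$ is $O(H/\log X)$. This proves \eqref{logs} and completes the proof of Theorem \ref{ms}.\qed

\section{Proof of Theorem \ref{thmG}: the divergence case}\label{S4}

Assume that $\Sigma_f(\Psi)=\infty$. By \eqref{star} we may suppose that $f=f_*$ is regular, and it suffices to verify the hypotheses of Lemma \ref{mtp} for a set $\Lambda$ with $\Lambda\smallsetminus\Q\subset G(c\Psi)$. We consider only $q\ge2$ with $\Psi(q)<\infty$. Implied constants may now depend on $c$ and $f$. Put
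\[
r_q=\frac1{q^2\Psi(q)},\qquad w_{q,j}=2^{-j}f(2^jr_q)\quad(j\ge0).
\]
By regularity, $w_{q,j}$ is non-increasing in $j$. Grouping the values of $a$ dyadically, we find that
\begin{equation}\label{dyadic}
\sum_{1\le a\le\min(q,\Psi(q))}\frac{f(ar_q)}{a^2}\asymp\sum_{1\le2^j\le\min(q,\Psi(q))}w_{q,j}.
\end{equation}

\subsection{The intervals and the measures}

Let $\kappa=1/(6c+6)$. For a reduced fraction $x=p/q\in(0,1)$, let $q'\in[1,q)$ be the inverse of $p$ modulo $q$, and define
\[
B(x)=\big[\,x-\kappa r_q\min(q/q',\Psi(q)),\ x\,\big].
\]
This interval is contained in \eqref{cyl}. So for each irrational point of $B(x)$ there is $n$ with $q_{n-1}=q'$, $q_n=q$ and $\theta_n\le\kappa/\Psi(q)$. By \eqref{theta}, $a_na_{n+1}>c\Psi(q_n)$. Thus every irrational number lying in infinitely many of the intervals $B(x)$ belongs to $G(c\Psi)$.

Let $J_q\ge0$ be the largest integer with
\[
2^{J_q}\le\min\big(q,\ f(q^{-2})/f(r_q)\big).
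\]
By regularity, $2^{J_q}\le\Psi(q)$. A term of \eqref{dyadic} with $j>J_q$ satisfies $2^j>f(q^{-2})/f(r_q)$ and $w_{q,j}\le2^{-j}f(q^{-2})$, so these terms add up to at most $2w_{q,0}$. Let $\gamma=\delta/6$, with $\delta$ as in Theorem \ref{ms}, and put
\[
v_q=\sum_{0\le j\le\gamma J_q}w_{q,j}.
\]
Since $w_{q,j}$ is non-increasing in $j$, the sums in \eqref{dyadic} are $O(v_q)$. Hence $\sum_q\varphi(q)v_q=\infty$.

Given $N$, choose a finite set $S\subset[N,\infty)$ of denominators and a number $t\in(0,1]$ such that
\begin{equation}\label{norm}
t\sum_{q\in S}\varphi(q)v_q=1.
\end{equation}
Let $\X_N$ be the set of reduced fractions in $(0,1)$ with denominator in $S$. Fix a smooth function $\omega\ge0$, supported in $(1/2,1)$, with $\int\omega=1$. For $x=p/q\in\X_N$ define
\[
\nu_N\{x\}=t\sum_{0\le j\le\gamma J_q}f(2^jr_q)\,\omega(2^jq'/q).
\]
At most one $j$ contributes, and it satisfies $2^j\le\min(q/q',\Psi(q))$. Therefore
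\begin{equation}\label{atom}
\nu_N\{x\}\ll f(|B(x)|).
\end{equation}
Expanding $\omega(2^jy)$ in a Fourier series on $[0,1]$ gives
\begin{equation}\label{four}
\nu_N\{x\}=tv_q+t\sum_{k\ne0}b_{q,k}\,e(k\bar p/q),\qquad b_{q,k}=\sum_{0\le j\le\gamma J_q}w_{q,j}\,\widehat\omega(2^{-j}k).
\end{equation}
Put $\beta(J,k)=\sum_{0\le j\le\gamma J}|\widehat\omega(2^{-j}k)|$. Then
\begin{equation}\label{beta}
|b_{q,k}|\le w_{q,0}\,\beta(J_q,k),\qquad\sum_k|k|^{1/2}\beta(J,k)\ll2^{3\gamma J/2}=2^{\delta J/4}.
\end{equation}

\subsection{Verification of {\rm(A)}}

By \eqref{four},
\[
\int e(mx)\,d\nu_N(x)=t\sum_{q\in S}\Big(v_q\Kl(m,0;q)+\sum_{k\ne0}b_{q,k}\Kl(m,k;q)\Big).
\]
By Lemma \ref{kl} and \eqref{beta}, the sum over $k$ is $\ll v_qq^{4/5+\delta/4}=o(\varphi(q)v_q)$. The Ramanujan sum $\Kl(m,0;q)$ equals $\varphi(q)$ if $m=0$, and has absolute value at most $|m|$ otherwise. In view of \eqref{norm}, the integral tends to $1$ for $m=0$ and to $0$ for $m\ne0$ as $N\to\infty$. Weyl's criterion gives (A).

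\subsection{A mean square bound}

For $q\in S$ let $R_q$ be the power of $2$ with
\[
t\,2^{J_q}w_{q,0}\le R_q<2t\,2^{J_q}w_{q,0}.
\]
Since $v_q\le(J_q+1)w_{q,0}$, the definition of $J_q$ gives
\begin{equation}\label{Rq}
tv_q\le R_q\le2f(q^{-2}).
\end{equation}
We take $N$ so large that $R_q\le1$ for all $q\in S$. Spread the mass at $x=p/q$ over the scale $R_q$ by setting
\[
W_R(y)=\frac1R\sum_{n\in\Z}W\Big(\frac{y+n}R\Big),\qquad F(y)=\sum_{x=p/q\in\X_N}\nu_N\{x\}\,W_{R_q}(y-x).
\]
Let $\mathcal M$ be the centred Hardy--Littlewood maximal operator, acting on $1$-periodic functions. It is bounded on $L^2(\R/\Z)$.

\begin{pro}\label{L2}
We have $\int_0^1F^2\ll1$, uniformly in $N$.
\end{pro}

\begin{proof}
Write $F=F_0+F_1$, according to the two terms in \eqref{four}.

Let $\phi\ge0$ be periodic. If $|y-x|\le R$, then $\int_0^1\phi(s)W_R(s-x)\,ds\ll\mathcal M\phi(y)$. Take $R=R_q$, integrate over $|y-x|<tv_q$, which is allowed by \eqref{Rq}, and sum over $x$. This gives
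\[
\int_0^1F_0\,\phi\ll\int_0^1\mathcal N\cdot\mathcal M\phi\ll\|\phi\|_2,
\]
where $\mathcal N$ is the function in Proposition \ref{km} for the radii $tv_q$. Hence $\|F_0\|_2\ll1$.

For $J,i\ge0$ let $S(J,i)$ be the set of $q\in S$ with $J_q=J$ and $R_q=2^{-i}$. On this set $tw_{q,0}\le2^{-i-J}<2tw_{q,0}$. So, by \eqref{norm}, the numbers
\[
\sigma_{J,i}=2^{-i-J}\sum_{q\in S(J,i)}\varphi(q)
\]
satisfy $\sum_i\sigma_{J,i}\le2$. We have $F_1=\sum_J\sum_{k\ne0}\sum_iF_{J,k,i}$, where
\[
F_{J,k,i}(y)=\sum_{|m|\le2^i}\widehat W(2^{-i}m)\,e(-my)\sum_{q\in S(J,i)}tb_{q,k}\Kl(m,k;q).
\]
Let $\Pi_0$ be the projection onto the frequencies $|m|\le1$, and for $n\ge1$ let $\Pi_n$ be the projection onto $2^{n-1}<|m|\le2^n$. For $0\le s\le i$, apply Theorem \ref{ms} with $M=2^{i-s}$ and $X=2^{i+J}\sigma_{J,i}$. Since $|tb_{q,k}|\le2^{-i-J}\beta(J,k)$, we get
\begin{align*}
\|\Pi_{i-s}F_{J,k,i}\|_2^2&\ll|k|\,\beta(J,k)^2\big(2^{-s-J}\sigma_{J,i}+2^{-\delta(s+J)}\sigma_{J,i}^{2-\delta}\big)\\
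&\ll|k|\,\beta(J,k)^2\,2^{-\delta(s+J)}\sigma_{J,i}.
\end{align*}
For fixed $J,k,s$, the functions $\Pi_{i-s}F_{J,k,i}$ with $i\ge s$ are pairwise orthogonal. Using \eqref{beta}, we conclude that
\[
\|F_1\|_2\ll\sum_{J,s\ge0}2^{-\delta(s+J)/2}\sum_k|k|^{1/2}\beta(J,k)\ll\sum_{J\ge0}2^{-\delta J/4}\ll1.\qedhere
\]
\end{proof}

\subsection{Verification of {\rm(B)}}

Let $T\ge1$, and let $\X_N'$ be the set of $x=p/q\in\X_N$ such that
\[
\int_{x-\rho}^{x+\rho}F\le T\rho\qquad\text{for all }\rho\ge R_q.
\]
If $x\in\X_N\smallsetminus\X_N'$, then $\mathcal MF>T/4$ on $[x-R_q,x+R_q]$. Since $W\ge1$ on $[-1,1]$, Proposition \ref{L2} gives
\[
\frac T2\,\nu_N(\X_N\smallsetminus\X_N')\le\int_0^1F\cdot\mathcal MF\ll1.
\]
So $\nu_N(\X_N\smallsetminus\X_N')\le\eps$ for a suitable $T$ independent of $N$.

Let $K$ be an interval of length $\rho>0$; we may assume that $K\subset[0,1]$. Consider the points $x=p/q\in\X_N'$ with $B(x)\subset K$. Those with $q^{-2}\ge\rho$ are at distance at least $\rho$ from one another. There are at most two of them, and by \eqref{atom} their total mass is $O(f(\rho))$.

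The others satisfy $R_q\le2f(\rho)$, by \eqref{Rq}. If there are any, let $x_0$ be one of them and put $\rho'=\rho+2f(\rho)$. All their intervals $[x-R_q,x+R_q]$ lie in $[x_0-\rho',x_0+\rho']$. Their total mass is therefore at most
\[
\int_{x_0-\rho'}^{x_0+\rho'}F\le T\rho'\ll Tf(\rho),
\]
where we used $\rho\le f(\rho)/f(1)$. This proves (B), and Lemma \ref{mtp} completes the proof of the divergence case.

\section{Proof of Theorem \ref{thmG}: the convergence case}\label{S5}

We refine the covering argument of \cite{HKWW,BHS} by keeping track of coprimality. By \eqref{star} we may again assume that $f$ is regular, and we retain the notation $r_q$ and $w_{q,j}$.

Suppose that $a_n(x)a_{n+1}(x)>c\Psi(q_n)$, and write $p/q=p_n/q_n$ and $q'=q_{n-1}$. By \eqref{theta},
\[
\Big|x-\frac pq\Big|\le\min\Big(\frac1{cqq'\Psi(q)},\ \frac1{q^2}\Big)\ll r_q\min\big(q/q',\Psi(q)\big).
\]
Since $pq'\equiv\pm1\pmod q$, each coprime pair $q'<q$ allows at most two values of $p$. By the Hausdorff--Cantelli lemma and \eqref{dyadic}, it suffices to prove the following estimate.

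\begin{pro}
For $q\ge2$ with $\Psi(q)<\infty$,
\[
\sum_{\substack{q'\le q\\ \gcd(q',q)=1}}f\big(r_q\min(q/q',\Psi(q))\big)\ll\varphi(q)\sum_{1\le2^j\le\min(q,\Psi(q))}w_{q,j}.
\]
\end{pro}

\begin{proof}
The number of $q'\le y$ coprime to $q$ is $y\varphi(q)/q+O(\tau(q))$, which is $\ll y\varphi(q)/q$ for $y\ge\sqrt q$. Let $J$ be the largest integer with $2^J\le\min(\sqrt q,\Psi(q))$. For $0\le j\le J$, the terms with $2^j\le q/q'<2^{j+1}$ contribute $\ll\varphi(q)w_{q,j}$. It remains to consider $q'\le2^{-J-1}q$.

If $\Psi(q)\le\sqrt q$, there are $O(2^{-J}\varphi(q))$ such terms, each at most $2f(2^Jr_q)$. They contribute $\ll\varphi(q)w_{q,J}$.

If $\Psi(q)>\sqrt q$, then $\log q\ll J+1$. By regularity each remaining term is at most $(q/q')w_{q,J}$, and Mertens' theorem gives
\[
\sum_{\substack{q'\le q\\ \gcd(q',q)=1}}\frac q{q'}\le q\prod_{\ell\le q,\ \ell\nmid q}\Big(1-\frac1\ell\Big)^{-1}\ll\varphi(q)\log q.
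\]
So these terms contribute $\ll\varphi(q)(J+1)w_{q,J}\le\varphi(q)\sum_{j\le J}w_{q,j}$.
\end{proof}

This completes the proof of Theorem \ref{thmG}, and hence of Theorem \ref{main}.

\section{Final comments and open problems}

\subsection{}\label{arb}
The definition of $D(\psi)$ makes sense for any positive function $\psi$, and Theorem \ref{main} settles this case too. Let $m_x(t)=\min\{|qx-p|:1\le q<t,\ p\in\Z\}$. Then $x\in D(\psi)^c$ if and only if $m_x(t)\ge\psi(t)$ for arbitrarily large $t$.

If $\psi$ has infimum zero on arbitrarily remote bounded intervals, then every irrational number lies in $D(\psi)^c$. Otherwise, after increasing $t_0$, the function $\tilde\psi(t)=\inf_{t_0\le s\le t}\psi(s)$ is positive and non-increasing, and $D(\psi)^c\subset D(\tilde\psi)^c$. The difference of these two sets is countable. Indeed, for all but countably many $x\in D(\tilde\psi)^c$, the strict inequality $m_x(t)>\tilde\psi(t)$ holds for i.m.\ integers $t$. Each such $t$ gives $s\le t$ with $\psi(s)<m_x(t)\le m_x(s)$, and $s\to\infty$ because $m_x(t)\to0$. So one applies Theorem \ref{main} to $\tilde\psi$.

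\subsection{}
Taking $f(r)=r$ in Theorem \ref{thmG} shows that, for arbitrary $\Psi:\N\to[1,\infty]$, the set $G(\Psi)$ has Lebesgue measure $0$ or $1$ according as
\[
\sum_q\frac{\varphi(q)}{q^2}\cdot\frac{\log(2\Psi(q))}{\Psi(q)}
\]
converges or diverges. (The terms with $\Psi(q)>q$ always have a finite sum.) For non-decreasing $\Psi$ this agrees with Theorem \ref{known}(i). Since $\Psi$ may take the value $\infty$, the denominators can be restricted to any set. For instance, almost every $x$ satisfies
\[
a_na_{n+1}>\log\log q_n\,(\log\log\log q_n)^b
\]
for i.m.\ $n$ with $q_n$ prime if and only if $b\le2$.

\subsection{}
Any positive $\delta$ in Theorem \ref{ms} is enough for our purposes, and the value obtained here is very small. Square-root cancellation would correspond to $\delta=1$.

\begin{prob}
Does the estimate of Theorem \ref{ms} hold for every $\delta<1$?
\end{prob}

\subsection{}
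Our argument uses the fact that, for a given denominator $q_n$, the size of $a_n$ is controlled by the distance from $\bar p_n/q_n$ to the nearest integer. Longer products involve finer Diophantine properties of this fraction.

\begin{prob}
For $d\ge2$ and arbitrary $\Psi$, determine the Hausdorff $f$-measure of the set of $x$ with $a_{n-d+1}\cdots a_na_{n+1}>\Psi(q_n)$ for i.m.\ $n$.
\end{prob}

\end{document}
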